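\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\BB}{{\mathbb B}}
\newcommand{\oC}{{\overline C}}
\newcommand{\oSG}{{\overline{SG}}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\op}{{\mathrm{op}}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{sit}{}[section]
\newtheorem{remark}[sit]{Remark}
\newtheorem{example}[sit]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[sit]{Lemma}
\newtheorem{proposition}[sit]{Proposition}
\newtheorem{theorem}[sit]{Theorem}

\begin{document}

\title[Hochschild Cohomology of Invariant Rings]{Depth, Restriction of Cochains, and the Hochschild Cohomology of Invariant Rings}
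\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchweitz compared the Hochschild cohomology of a commutative algebra with that of its ring of invariants under a finite group, in a range governed by the depth $c$ of the Noether different. We give a short proof of his theorem. Our comparison map is restriction of cochains, and one vanishing lemma shows it to be bijective up to degree $c-1$, one degree further than in the original statement. The same lemma yields the vanishing of selfextensions that the theorem asserts, as well as his comparison theorem for Morita contexts.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

Hochschild cohomology is not a functor of the algebra, so any comparison between two related algebras has to begin with the construction of a map. Buchweitz \cite{Buc} carried this out for an algebra $C$ and a corner $eCe$. He showed that their cohomologies agree in a range of degrees measured by the grade of $C/CeC$.

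His principal application concerns a finite group $G$ acting on a commutative algebra $S$, with invariant ring $R$. Let $c$ be the depth of the Noether different of $S$ over $R$. In analogy with Schlessinger's work on tangent cohomology \cite{Sch}, Theorem 7.5 of \cite{Buc} provides isomorphisms $\HH^i(S)^G\cong\HH^i(R)$ for $i\le c-2$ and an exact sequence in the next two degrees. It also provides a spectral sequence converging to $\HH(R)$ and a vanishing range for $\Ext_R(S,S)$. The proof passes through the skew group ring and a ring of $(2\times2)$-matrices built from it, and it draws on seven spectral sequences.

We observe that the isomorphisms can be reached directly, by restricting cochains from $S$ to $R$. The failure of restriction to be a quasiisomorphism is measured by a complex of projective bimodules, and the different supplies a regular sequence that kills the homology of this complex. Its dual is therefore exact in its first $c$ places. Since it starts in degree one, restriction is bijective even for $i\le c-1$, and this range is sharp. Our main result, \ref{thm:main}, is Buchweitz's theorem with this improvement and without its finiteness hypotheses. The only spectral sequence in the proof is the one in the statement. The exact sequence has to be read with $c\ge2$; in \ref{rem:small} we explain why, and what replaces it for $c=1$.

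Section 1 contains the vanishing lemma on which everything rests. It is a variant of the acyclicity lemma of Peskine and Szpiro \cite{PSz}. The induction through injective hulls is familiar from the work of Auslander, Platzeck and Todorov on idempotent ideals \cite{APT}.

In Section 2 we apply the lemma to a ring with an idempotent. This gives the vanishing of selfextensions needed later. It also gives in a few lines the general comparison theorem \cite[Theorem 5.5]{Buc}, where we keep Buchweitz's complex and only replace his analysis of it. That comparison has since been studied for stratifying ideals and recollements in \cite{KNa,Han,Her}, and by means of dominant dimension in \cite{FMi}.

Section 3 treats restriction of cochains and uses nothing from Section 2. Its one computation is a form of the Galois identity of Chase, Harrison and Rosenberg \cite{CHR}. The same computation occurs in \cite[6.15, 7.1]{Buc}, and the identity is the defining property of the pertinent sequences of \cite{HZh}.

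In Section 4 we write down the spectral sequence, which is of a classical type \cite[XVI.4]{CEi}, and assemble the theorem. We know of no other proof of it than the original one; for related comparisons of deformation functors see \cite{CKl}. No result of \cite{Buc} is used in our arguments.

\section{A Vanishing Lemma}

Modules are right modules. If $J$ is a two-sided ideal in a ring $\Lambda$, then $\Hom_\Lambda(\Lambda/J,M)$ is the largest submodule of $M$ annihilated by $J$. Its derived functors $\Ext^i_\Lambda(\Lambda/J,-)$ take values in $\Lambda/J$-modules.

\begin{lemma}\label{lem:key}
Let $Q=(\cdots\to Q_1\to Q_0\to0)$ be a complex of projective $\Lambda$-modules whose homology is annihilated by $J$. Let $M$ be a module and $n\ge0$ an integer such that $\Ext^i_\Lambda(\Lambda/J,M)=0$ for $i<n$. Then
\[
H^i\Hom_\Lambda(Q,M)\cong
\begin{cases}
0&\text{for $i<n$,}\\
\Hom_\Lambda\bigl(H_0Q,\Ext^n_\Lambda(\Lambda/J,M)\bigr)&\text{for $i=n$.}
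\end{cases}
\]
\end{lemma}

\begin{proof}
For $n=0$ this says that a map $H_0Q\to M$ lands in the submodule annihilated by $J$, which is clear.

Let $n>0$. Then $J$ annihilates no nonzero submodule of $M$, hence none of its injective hull $E$. Thus $\Ext^i_\Lambda(\Lambda/J,E)=0$ and $H^i\Hom_\Lambda(Q,E)=\Hom_\Lambda(H_iQ,E)=0$ for all $i$. The sequence $0\to M\to E\to E/M\to0$ now gives, for all $i$,
\begin{align*}
\Ext^i_\Lambda(\Lambda/J,M)&\cong\Ext^{i-1}_\Lambda(\Lambda/J,E/M),\\
H^i\Hom_\Lambda(Q,M)&\cong H^{i-1}\Hom_\Lambda(Q,E/M),
\end{align*}
and induction applies to $E/M$ and $n-1$.
\end{proof}

\begin{sit}\label{sit:rees}
Over a commutative ring $\Lambda$, the hypothesis on $M$ is checked by an observation of Rees \cite{Ree}. Call $w_1,\dots,w_n$ \emph{regular} on $M$ if each $w_k$ acts injectively on $M/(w_1,\dots,w_{k-1})M$; we allow these quotients to be zero. \emph{If such a sequence annihilates a module $N$, then $\Ext^i_\Lambda(N,M)=0$ for $i<n$.} Indeed, $w_1$ acts as zero on $\Ext^i_\Lambda(N,M)$. That group is therefore a quotient of $\Ext^{i-1}_\Lambda(N,M/w_1M)$, and one uses induction on $n$.
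\end{sit}

\section{Morita Contexts}

\begin{sit}
Let $e$ be an idempotent in a ring $C$. Set $A=eCe$, $\oC=C/CeC$, and
\[
g=\grade_C\oC=\inf\{i\mid\Ext^i_C(\oC,C)\ne0\}.
\]
Left multiplication defines a ring homomorphism $\alpha\colon C\to\End_A(Ce)$. If $Q$ is a complex of $C$-modules and $Qe$ is exact, then $CeC$ annihilates the homology of $Q$.
\end{sit}

The first application should be compared with \cite[2.9, 2.13]{Buc}.

\begin{proposition}\label{prop:ext}
The map $\alpha$ is injective if $g\ge1$ and bijective if $g\ge2$. Moreover, $\Ext^j_A(Ce,Ce)=0$ for $1\le j\le g-2$.
\end{proposition}

\begin{proof}
Choose a projective resolution $F\to Ce$ over $A$, and form the complex of projective $C$-modules
\[
Q=(\cdots\to F_1\otimes_AeC\to F_0\otimes_AeC\to C\to0),
\]
with $C$ in degree zero. Then $Qe$ is the augmented resolution, so it is exact. By \ref{lem:key} with $J=CeC$, the complex
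\[
\Hom_C(Q,C)=(0\to C\to\Hom_A(F_0,Ce)\to\Hom_A(F_1,Ce)\to\cdots)
\]
is exact in degrees below $g$. Its cohomology is $\Ker\alpha$ in degree $0$, $\Coker\alpha$ in degree $1$, and $\Ext^j_A(Ce,Ce)$ in degree $j+1\ge2$.
\end{proof}

\begin{sit}
From now on, algebras are taken over a commutative ring $K$ and are projective as $K$-modules, and $\otimes$ means $\otimes_K$. Bimodules over an algebra $A$ are modules over $A^\ev=A^\op\otimes A$. The bar resolution $\BB(A)$ has terms $A\otimes A^{\otimes q}\otimes A$, and $\HH(A,M)$ is the cohomology of the complex of cochains
\[
\Hom_{A^\ev}(\BB(A),M)=\Hom_K(A^{\otimes\bullet},M).
\]
We write $\HH(A)=\HH(A,A)$. For any $A$-module $N$, the complex $N\otimes_A\BB(A)$ resolves $N$, and it is a projective resolution if $N$ is projective over $K$.
\end{sit}

Let $C$ be such an algebra. Restricting a cochain to $A=eCe$ and multiplying its values by $e$ on both sides defines $\chi\colon\HH(C)\to\HH(A)$. The next result is \cite[Theorem 5.5]{Buc}. It is not needed in the later sections.

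\begin{theorem}\label{thm:morita}
The map $\chi$ is bijective in degrees at most $g-2$. If $g$ is finite, there is an exact sequence
\begin{multline*}
0\to\HH^{g-1}(C)\xrightarrow{\chi}\HH^{g-1}(A)\to\HH^0(C,\Ext^g_C(\oC,C))\\
\to\HH^g(C)\xrightarrow{\chi}\HH^g(A).
\end{multline*}
\end{theorem}

\begin{proof}
The terms $Ce\otimes A^{\otimes q}\otimes eC$ form a subcomplex $P$ of $\BB(C)$, and they are direct summands as bimodules. Thus $Q=\BB(C)/P$ consists of projective bimodules, and $H_0Q=\oC$. With $H^i=H^i\Hom_{C^\ev}(Q,C)$ we have a long exact sequence
\[
\cdots\to H^i\to\HH^i(C)\xrightarrow{\chi}\HH^i(A)\to H^{i+1}\to\cdots.
\]
The inclusion of $Pe=Ce\otimes_A\BB(A)$ into $\BB(C)e$ is a map between resolutions of $Ce$ over the identity, so $Qe$ is exact. Hence the ideal $J\subseteq C^\ev$ generated by $1\otimes e$ annihilates the homology of $Q$.

On bimodules, $\Hom_{C^\ev}(C^\ev/J,-)=\Hom_C(\oC,-)$. Injective bimodules are injective as right modules because $C$ is flat over $K$, so the derived functors agree as well. Now \ref{lem:key} gives $H^i=0$ for $i<g$ and
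\[
H^g\cong\Hom_{C^\ev}(\oC,\Ext^g_C(\oC,C))=\HH^0(C,\Ext^g_C(\oC,C)).
\]
The last equality holds because $\Ext^g_C(\oC,C)$ is annihilated on the right by $CeC$.
\end{proof}

\section{Invariant Rings: Restriction of Cochains}

\begin{sit}\label{sit:ass}
For the rest of the paper we assume the following.
\begin{itemize}
\item $S$ is a commutative $K$-algebra, projective as a $K$-module.
\item $G$ is a finite group acting on $S$ by $K$-algebra automorphisms, and $|G|$ is invertible in $K$.
\item $G$ acts \emph{infinitesimally through outer automorphisms}: if $\sigma\ne1$ and $u\in S$ satisfy $(s-\sigma(s))u=0$ for all $s\in S$, then $u=0$.
\end{itemize}
The last condition holds for any faithful action on a domain. In \cite[7.4]{Buc} it is assumed in addition that $S$, $S^\ev$ and $R=S^G$ are noetherian and that $S$ is finite over $R$. We do not need this.

Write $\tr=\sum_{\sigma\in G}\sigma\colon S\to R$. The map $\tr/|G|$ splits the inclusion $R\subseteq S$, so $R$ is projective over $K$. Taking $G$-invariants is exact on $KG$-modules.
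\end{sit}

\begin{sit}
Let $\mu\colon S\otimes_RS\to S$ be the multiplication. Its kernel $I$ is generated by the elements $s\otimes1-1\otimes s$. The \emph{Noether different} is the ideal
\[
\theta=\theta(S/R)=\{\mu(z)\mid z\in S\otimes_RS,\ zI=0\}.
\]
Let $c=\depth(\theta,S)$ be the supremum of the lengths of the sequences in $\theta$ that are regular on $S$. For noetherian $S$ this is the usual depth, with $c=\infty$ if $\theta=S$.
\end{sit}

\begin{lemma}\label{lem:galois}
Let $z=\sum_{k=1}^mx_k\otimes y_k$ annihilate $I$, and put $t=\mu(z)$. Then
\[
\sum_kx_k\sigma(y_k)=0\qquad\text{for all $\sigma\ne1$.}
\]
Consequently, multiplication by $t$ on $S$ factors $R$-linearly through $R^m$.
\end{lemma}

\begin{proof}
Apply the ring homomorphism $x\otimes y\mapsto x\sigma(y)$ to $(s\otimes1-1\otimes s)z=0$. This shows that every $s-\sigma(s)$ annihilates $\sum_kx_k\sigma(y_k)$, so the sum vanishes for $\sigma\ne1$. It follows that $ts=\sum_kx_k\tr(y_ks)$ for all $s\in S$, which is the required factorization.
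\end{proof}

\begin{sit}\label{sit:rho}
The complex $P=S\otimes_R\BB(R)\otimes_RS$ has terms $S\otimes R^{\otimes q}\otimes S$. It is a subcomplex of $\BB(S)$ whose terms are direct summands as $S^\ev$-modules. Applying $\Hom_{S^\ev}(-,S)$ to the inclusion gives the restriction of cochains
\[
\Hom_K(S^{\otimes\bullet},S)\longrightarrow\Hom_K(R^{\otimes\bullet},S).
\]
This map commutes with cup products and with the action of $G$. The invariant part of its target is $\Hom_K(R^{\otimes\bullet},R)$, so we obtain a homomorphism of graded algebras
\[
\rho\colon\HH(S)^G\longrightarrow\HH(R,S)^G=\HH(R).
\]
\end{sit}

\begin{theorem}\label{thm:rho}
Restriction $\HH^i(S)\to\HH^i(R,S)$ is bijective for $i\le c-1$ and injective for $i=c$. The same is therefore true of $\rho$.
\end{theorem}

\begin{proof}
The complex $Q=\BB(S)/P$ consists of projective $S^\ev$-modules, and $Q_0=0$. As $H_qP=\Tor^R_q(S,S)$ and $\BB(S)$ resolves $S$, we have
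\[
H_1Q\cong I,\qquad H_{q+1}Q\cong\Tor^R_q(S,S)\quad\text{for $q\ge1$.}
\]
Take $t=\mu(z)\in\theta$ with $zI=0$, and lift $z$ to $\tilde z\in S^\ev$. Then $\tilde z$ annihilates $I$, and $t\otimes1$ annihilates the higher $\Tor$ modules by the factorization in \ref{lem:galois}. So $w=(t\otimes1)\tilde z$ annihilates the homology of $Q$. On the bimodule $S$ it acts as $t^2$.

Let $t_1,\dots,t_n\in\theta$ be regular on $S$. Their squares are again regular on $S$, see \cite[Theorem 16.1]{Mat}, and hence so are the corresponding elements $w_1,\dots,w_n$. With $J=(w_1,\dots,w_n)$, we get $\Ext^i_{S^\ev}(S^\ev/J,S)=0$ for $i<n$ from \ref{sit:rees}. Since $Q$ starts in degree one, \ref{lem:key} shows that $H^i=H^i\Hom_{S^\ev}(Q,S)$ vanishes for $i\le n$. Thus $H^i=0$ for all $i\le c$, and the exact sequences
\[
H^i\to\HH^i(S)\to\HH^i(R,S)\to H^{i+1}
\]
give the claim.
\end{proof}

\section{Invariant Rings: The Main Theorem}

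\begin{sit}\label{sit:skew}
The remaining assertions involve the skew group ring $SG$, in which $\sigma s=\sigma(s)\sigma$. Put $f=\sum_{\sigma\in G}\sigma\in SG$, and set
\[
\oSG=SG/(SG)f(SG),\qquad g=\grade_{SG}\oSG.
\]
For $C=SG$ and the idempotent $e=f/|G|$ we have $eCe=Re\cong R$, $Ce=Se\cong S$ and $\oC=\oSG$. The map $\alpha\colon SG\to\End_R(S)$ is the natural action of $SG$ on $S$.

The group $G$ acts by conjugation on any $SG$-bimodule $M$, such as $\Ext^j_R(S,S)$, and thereby on $\HH(S,M)$. Since $S$ and $G$ generate $SG$, we have $\HH^0(S,M)^G=\HH^0(SG,M)$.
\end{sit}

\begin{proposition}\label{prop:ss}
There is a first quadrant spectral sequence
\[
E_2^{i,j}=\HH^i(S,\Ext^j_R(S,S))^G\Longrightarrow\HH^{i+j}(R).
\]
The map $\HH^i(S)^G\to E_2^{i,0}$ induced by $S\to\End_R(S)$, followed by the edge map, equals $\rho$.
\end{proposition}

\begin{proof}
Let $B=\BB(S)$, and let $F=S\otimes_R\BB(R)$. Then $F$ is a projective resolution of $S$ over $R$, and $P=F\otimes_RS$ is the complex of \ref{sit:rho}. Write $\varepsilon$ for the augmentations of $B$ and $P$ to $S$. Consider the double complex
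\[
D^{i,j}=\Hom_{S^\ev}(B_i\otimes_SP_j,S)=\Hom_{S^\ev}(B_i,\Hom_R(F_j,S)).
\]
Taking cohomology first in $j$ and then in $i$ gives $\HH^i(S,\Ext^j_R(S,S))$. On the other hand, $B\otimes_SP_j$ is a projective resolution of the projective bimodule $P_j$. Hence $\varepsilon\otimes1\colon B\otimes_SP\to P$ identifies the total cohomology of $D$ with $\HH(R,S)$. All of this is equivariant for the diagonal action of $G$, and taking invariants gives the spectral sequence.

The composite in the statement is induced by $1\otimes\varepsilon\colon B\otimes_SP\to B$, while $\rho$ is induced by $\varepsilon\otimes1\colon B\otimes_SP\to P\subseteq B$. Both chain maps go from a complex of projectives to a resolution of $S$, and both lift $\varepsilon\otimes\varepsilon$. They are therefore homotopic.
\end{proof}

We can now state and prove the main result, which contains \cite[Theorem 7.5]{Buc}.

\begin{theorem}\label{thm:main}
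Assume \ref{sit:ass}, and let $g=\grade_{SG}\oSG$ and $c=\depth(\theta(S/R),S)$.
\begin{enumerate}
\item One has $g\ge c$, and $\Ext^j_R(S,S)=0$ for $1\le j\le g-2$.
\item The natural map $\rho\colon\HH^i(S)^G\to\HH^i(R)$ is bijective for $i\le c-1$ and injective for $i=c$.
\item There is a spectral sequence
\[
E_2^{i,j}=\HH^i(S,\Ext^j_R(S,S))^G\Longrightarrow\HH^{i+j}(R).
\]
\item For $2\le c<\infty$ there is an exact sequence, whose second map is zero,
\begin{multline*}
0\to\HH^{c-1}(S)^G\xrightarrow{\rho}\HH^{c-1}(R)\to\HH^0(SG,\Ext^{c-1}_R(S,S))\\
\to\HH^c(S,SG)^G\to\HH^c(R).
\end{multline*}
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (2) and (3) are \ref{thm:rho} and \ref{prop:ss}.

For (1), take $t\in\theta$. In $SG$, the identity of \ref{lem:galois} reads $t=\sum_kx_kfy_k$, so $\theta$ annihilates $\oSG$. As $SG$ is free over $S$, \ref{sit:rees} gives $\Ext^i_S(\oSG,SG)=0$ for $i<c$. A projective resolution over $SG$ is also one over $S$, and $\Hom_{SG}(-,-)=\Hom_S(-,-)^G$. Thus $\Ext^i_{SG}(\oSG,SG)=\Ext^i_S(\oSG,SG)^G$, and $g\ge c$. The vanishing of $\Ext^j_R(S,S)$ is \ref{prop:ext}, applied as in \ref{sit:skew}.

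For (4), we have $g\ge c\ge2$, so $\alpha$ is bijective by \ref{prop:ext}. Hence $E_2^{i,0}=\HH^i(S,SG)^G$. By (1), $E_2^{i,j}=0$ for $0<j<c-1$, and the terms of low degree form an exact sequence
\[
0\to E_2^{c-1,0}\to\HH^{c-1}(R)\to E_2^{0,c-1}\to E_2^{c,0}\to\HH^c(R).
\]
Its middle term is $\HH^0(SG,\Ext^{c-1}_R(S,S))$ by \ref{sit:skew}. By \ref{prop:ss}, the bijection $\rho$ in degree $c-1$ factors through the injection $E_2^{c-1,0}\to\HH^{c-1}(R)$. So this injection is bijective, and we may replace it by $\rho$.
\end{proof}

\begin{remark}\label{rem:small}
The condition $c\ge2$ in (4) is not written out in \cite[Theorem 7.5]{Buc}, but it is needed. For $c=1$ the middle term would be $\HH^0(SG,\End_R(S))=R$, and exactness would embed it into the kernel of the last map. Take $S=K[x]$ over a field of characteristic different from $2$, with $G$ generated by $\sigma\colon x\mapsto-x$. Then $\theta=(x)$ and $c=1$. By (2), that kernel embeds into $\HH^1(S,S\sigma)\cong K$, so it cannot contain $R$.

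For $c=1$ the sequence is exact once $\Ext^0_R(S,S)$ is replaced by $\Coker\alpha$. Indeed, $\alpha$ is then injective and induces a bijection on $\HH^0(SG,-)$. So it suffices to apply $\HH(S,-)^G$ to
\[
0\to SG\to\End_R(S)\to\Coker\alpha\to0
\]
and to use that the edge map $E_2^{1,0}\to\HH^1(R)$ is injective. For $c=0$ the sequence only says that $\HH^0(S,SG)^G=R$ maps injectively to $\HH^0(R)=R$.
\end{remark}

Part (2) also shows that the summand of finite length allowed for in \cite[Corollary 7.6]{Buc} is zero in every dimension. We end with an example showing that the range in (2) cannot be enlarged.

\begin{example}
Let $K$ be a field of characteristic zero, and let $G=\{\pm1\}$ act by scalars on the variables of $S=K[x,y]$. The elements $x^2\otimes1+x\otimes x$ and $y^2\otimes1+y\otimes y$ annihilate $I$, so $\theta$ contains $x^2$ and $y^2$. By \ref{lem:galois}, $\theta\subseteq(x,y)$. Thus $c=2$.

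The $R$-module $\HH^2(S)^G\subseteq\HH^2(S)\cong S$ is torsion-free. However, $R\cong K[u,v,w]/(uw-v^2)$ has the nontrivial first order deformation $uw-v^2=\epsilon$, whose class in $\HH^2(R)$ is annihilated by $u,v,w$. So the injective $R$-linear map $\rho$ is not surjective in degree $c$.
\end{example}

\end{document}
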